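\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\iu}{\mathtt{i}}

\begin{document}

\title{From the Fano to the Calabi-Yau Gamma conjecture\\ by Euler's product}
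\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iritani proved that the mirror symmetric Gamma conjecture passes from a Fano
manifold to its canonical bundle, to its anticanonical hypersurfaces, and to
their analogues for a nef partition. We give a short proof of these results.
We apply a differential operator of order $N$ to both sides of the Fano
identity and let $N\to\infty$. One side converges by the law of large
numbers, and the other by Euler's product for the $\Gamma$-function.
\end{abstract}

\section{Overview}
This paper gives a short proof of a theorem of Iritani \cite{Iritani:main},
which says that the first of the following identities implies the second.
Here $W$ is a Laurent polynomial mirror to a Fano manifold $F$, and $\omega$
is the Haar measure on $X=(\R_{>0})^n$. The sums run over curve classes $d$,
we put $a_d=c_1-c_1\cdot d$, and $A_d$ is a coefficient of the $J$-function
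multiplied by the Gamma class of $F$.
\begin{itemize}
\item[(1)] The mirror symmetric Gamma conjecture for $F$:
\[
\int_X e^{-tW}\omega=\sum_d\int_F A_d\,t^{-a_d}\qquad\text{for } t>0.
\]
\item[(2)] The conjecture for the local Calabi-Yau manifold $K_F$:
\[
\int_{\{W\le s\}}\omega=\sum_d\int_F A_d\,\frac{s^{a_d}}{\Gamma(1+a_d)}
\qquad\text{for } s\gg0.
\]
Its derivative in $s$ is the conjecture for an anticanonical hypersurface.
\end{itemize}
Formally, the Laplace transform of (2) is (1) divided by $t$. This does not
prove (2), because its series converges only for large $s$ and its terms are
in general not integrable at $s=0$. The proof in \cite{Iritani:main}, which
builds on \cite{Iritani:periods}, takes a further Laplace transform of (1).
It evaluates that transform in two ways, continues it analytically to a slit
plane, passes to a primitive, and computes the jump of the primitive across
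the slit, again in two ways.

We replace these steps by one limit on the positive real axis. The operator
\begin{equation}\label{eq:E}
E_N=\prod_{j=1}^N\left(1-\frac{t}{j}\frac{\partial}{\partial t}\right),
\end{equation}
followed by the substitution $t=N/s$, acts by
\[
e^{-tW}\longmapsto e^{-NW/s}\sum_{j=0}^N\frac{(NW/s)^j}{j!},
\qquad\quad
t^{-a}\longmapsto s^aN^{-a}\prod_{j=1}^N\left(1+\frac aj\right).
\]
As $N\to\infty$, the first expression tends almost everywhere to the indicator
function of $\{W\le s\}$, and the second tends to $s^a/\Gamma(1+a)$. So (1)
becomes (2) by dominated convergence. With one copy of $E_N$ for each line
bundle, the same limit treats nef partitions. We obtain in this way both main
results of \cite{Iritani:main}, which are Theorems \ref{thm:main} and
\ref{thm:general} below.

\section{Gamma conjecture for the mirror of a Fano manifold}
Let $F$ be a Fano manifold of dimension $n$ and put $c_1=c_1(TF)$. We write
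$H^*(F)$ for its even cohomology with complex coefficients, and fix a
submultiplicative norm on it with $\|1\|=1$. For $b\in\C$, $v\in H^2(F)$ and
$f$ holomorphic near $b$, the class $f(b+v)$ is the finite sum
$\sum_{p=0}^nf^{(p)}(b)v^p/p!$. The \emph{Gamma class} of a complex manifold
$M$ with Chern roots $\delta_i$ is $\hGamma_M=\prod_i\Gamma(1+\delta_i)$.

\begin{para}
Throughout, $d$ runs over the effective classes in $H_2(F,\Z)$ modulo
torsion. For $\tau\in H^2(F)$, Givental's $J$-function is
\[
J_F(\tau,z)=e^{\tau/z}\sum_de^{\tau\cdot d}J_d(z),\qquad J_0=1,\qquad
J_d(z)=\sum_i\left\langle\frac{\phi^i}{z(z-\psi)}\right\rangle_{0,1,d}\phi_i
\quad(d\ne0),
\]
where $\{\phi_i\}$ and $\{\phi^i\}$ are Poincar\'e dual bases. Let $\deg$ be
the grading operator of $H^*(F)$. The dimension axiom gives
\begin{equation}\label{eq:homog}
z^{\deg/2}J_d(-z)=z^{-c_1\cdot d}J_d(-1).
\end{equation}
We set
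\[
A_d=A_d(\tau)=e^{-\tau+\tau\cdot d}J_d(-1)\,\hGamma_F,\qquad
a_d=c_1-c_1\cdot d.
\]
\end{para}

\begin{para}
Put $X=(\R_{>0})^n$ and $\omega=d\log x_1\cdots d\log x_n$. We call a Laurent
polynomial $W(x_1,\dots,x_n)$ \emph{admissible} if its coefficients are
non-negative real numbers and $0$ is an interior point of its Newton
polytope. Then $W\colon X\to\R$ is positive, proper and strictly convex in
$\log x$, and $e^{-tW}\omega$ has finite mass for all $t>0$. We say that $W$
satisfies the \emph{mirror symmetric Gamma conjecture at $\tau$} if
\begin{equation}\label{eq:Fano}
\int_Xe^{-W/z}\omega
=\int_F\bigl(z^{c_1}z^{\deg/2}J_F(\tau,-z)\bigr)\,\hGamma_F
\qquad\text{for all } z>0.
\end{equation}
By \eqref{eq:homog}, the substitution $t=1/z$ turns this into
\begin{equation}\label{eq:Fano_t}
\int_Xe^{-tW}\omega=\sum_d\int_FA_d\,t^{-a_d}\qquad\text{for all } t>0.
\end{equation}
\end{para}

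\begin{remark}
Identities of the form \eqref{eq:Fano} were proved by Iritani for toric Fano
manifolds and for complete intersections in them
\cite{Iritani:Int,Iritani:periods}. For versions in other settings, see Fang,
Wang and Zhou \cite{FWZ} and You \cite{You}.
\end{remark}

The series above converge because of the following standard bound, which is
also an input of the proof in \cite{Iritani:main}. For completeness we recall
the argument, which is that of \cite[Lemma 4.1]{Iritani:coLef}.

\begin{lemma}\label{lem:growth}
For each $\tau\in H^2(F)$ there is $R_1>0$ such that
$\sum_{c_1\cdot d=k}\|A_d\|\le R_1^{k+1}/k!$ for all $k\ge0$.
\end{lemma}
\begin{proof}
We have $J_F=\JJ1$, where
$\JJ=e^{\tau/z}\sum_{m\ge0}T_m(\tau)z^{-m}$ is the fundamental solution of
the quantum differential equation
$z\partial_{c_1}\JJ=\JJ\circ(c_1\star_\tau)$. Here
$T_m(\tau)=\sum_de^{\tau\cdot d}T_{m,d}$, and the endomorphism $T_{m,d}$
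raises $\deg/2$ by $m-c_1\cdot d$; see \cite{Givental} or
\cite[\S2, \S4.1]{Iritani:coLef}. Hence
\[
\bigl(m-\ad(\deg/2)\bigr)T_m=\partial_{c_1}T_m
=T_{m-1}\circ(c_1\star_\tau)-c_1T_{m-1}.
\]
As $F$ is Fano, $c_1\star_\tau$ and each $T_m$ are finite sums over $d$, so
they are bounded for purely imaginary $\tau$. For $m>n$, the operator
$m-\ad(\deg/2)$ has an inverse of norm $O(1/m)$. By induction there is $L>0$
with $\|T_m(\tau)\|\le L^{m+1}/m!$ for all $m$ and all purely imaginary
$\tau$. The Fourier coefficients $T_{m,d}$ obey the same bound, and
$J_d(-1)=\sum_{m=k}^{k+n}(-1)^mT_{m,d}1$ when $c_1\cdot d=k$. Finally, since
$c_1$ is ample, these classes $d$ lie in a ball of radius $O(k)$. So their
number and $|e^{\tau\cdot d}|$ grow at most exponentially in $k$.
\end{proof}

\section{Gamma conjecture for the associated Calabi-Yau manifolds}
For a Calabi-Yau manifold, the Gamma conjecture expresses periods of the
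mirror through the Gamma class and the modified Chern character
$\Ch=(2\pi\iu)^{\deg/2}\ch$ of a sheaf. It goes back to Hosono
\cite{Hosono}. Asymptotic forms of it for toric hypersurfaces have been
proved by tropical methods \cite{AGIS,Yamamoto}. We are concerned with exact
identities for the total space $K_F$ of the canonical bundle and for a smooth
anticanonical hypersurface $Y\subset F$.

\begin{para}
The $I$-functions of these two spaces \cite{Coates-Givental} take values in
$H^*(K_F)$ and $H^*(Y)$ respectively:
\begin{align*}
I_{K_F}(\tau,z)&=e^{\tau/z}\sum_de^{\tau\cdot d}J_d(z)
\prod_{j=0}^{c_1\cdot d-1}(-c_1-jz),\\
I_Y(\tau,z)&=e^{\tau/z}\sum_de^{\tau\cdot d}J_d(z)
\prod_{j=1}^{c_1\cdot d}(c_1+jz).
\end{align*}
For $z=-1$ and $c_1\cdot d=k$, both products have norm at most
$(1+\|c_1\|)^kk!$. By Lemma \ref{lem:growth}, the series in the next theorem
therefore converge for large $s$. For $s>0$ we always take
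$\log(-s)=\log s-\pi\iu$. We write $\cO_F$ for the structure sheaf of the
zero section of $K_F$; its Chern character has compact support.
\end{para}

\begin{theorem}[Iritani \cite{Iritani:main}]\label{thm:main}
Let $W$ be an admissible Laurent polynomial which satisfies \eqref{eq:Fano}
at $\tau\in H^2(F,\R)$. Put $B_s=\{x\in X:W(x)\le s\}$ and
$C_s=\{x\in X:W(x)=s\}$. For all sufficiently large $s>0$,
\begin{align}
\label{eq:local}
2\pi\iu\int_{B_s}\omega
&=\int_{K_F}I_{K_F}(\tau-c_1\log(-s),-1)\,\hGamma_{K_F}\Ch(\cO_F),\\
\label{eq:hyp}
s\int_{C_s}\frac{\omega}{dW}
&=\int_YI_Y(\tau-c_1\log s,-1)\,\hGamma_Y.
\end{align}
The cycles are oriented so that $\omega$ and $\omega/dW$ are positive.
\end{theorem}

\begin{example}
Take $F=\PP^1$, $\tau=0$ and $W=x+x^{-1}$. Let $h$ be the point class, so that
$c_1=2h$ and $J_d(z)=\prod_{j=1}^d(h+jz)^{-2}$. The theorem gives the
expansions
\[
2\operatorname{arccosh}\frac s2
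=2\log s-\sum_{d\ge1}\frac1d\binom{2d}{d}s^{-2d},
\qquad
\frac{2s}{\sqrt{s^2-4}}=2\sum_{d\ge0}\binom{2d}{d}s^{-2d}.
\]
\end{example}

\section{Euler's product and a proof of Theorem \ref{thm:main}}
For $N\ge1$, set
\[
g_N(a)=N^{-a}\prod_{j=1}^N\left(1+\frac aj\right),\qquad
p_N(u)=e^{-Nu}\sum_{j=0}^N\frac{(Nu)^j}{j!}.
\]
The operator $E_N$ of \eqref{eq:E} satisfies
\begin{equation}\label{eq:action}
E_Nt^{-a}\big|_{t=N/s}=s^ag_N(a),\qquad
E_Ne^{-tw}\big|_{t=N/s}=p_N(w/s).
\end{equation}
The first formula holds because $t\partial_tt^{-a}=-at^{-a}$. For the second,
put $y=tw$. Then $E_Ne^{-y}=e^{-y}\sum_{j\le N}y^j/j!$ by induction on $N$,
because $-\frac yN\partial_y$ sends $e^{-y}\sum_{j<N}y^j/j!$ to
$e^{-y}y^N/N!$.

For each of $g_N$ and $p_N$ we need the limit and a bound independent of $N$.

\begin{proposition}\label{prop:g}
Let $v\in H^2(F)$. There is $R_2>0$ such that, for all integers $k\ge0$,
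\[
\lim_{N\to\infty}g_N(v-k)=\frac1{\Gamma(1+v-k)},\qquad
\sup_N\|g_N(v-k)\|\le R_2^{k+1}k!.
\]
\end{proposition}
\begin{proof}
Euler's product formula says that $g_N(a)\to1/\Gamma(1+a)$ locally uniformly
on $\C$. The derivatives then converge too, which gives the limit.

Put $m=k+1$ and let $a\in\C$ with $|a|\le m$. If $N\le m$, then
\[
|g_N(a)|\le m^m\prod_{j=1}^m\left(1+\frac mj\right)
=m^m\binom{2m}{m}\le(4m)^m.
\]
If $N>m$, we use $|1+w|^2=1+2\Re w+|w|^2\le e^{2\Re w+|w|^2}$ to get
\[
|g_N(a)|\le|g_m(a)|\exp\Biggl(
m\,\Bigl|\sum_{j=m+1}^N\frac1j-\log\frac Nm\Bigr|
+\sum_{j>m}\frac{m^2}{2j^2}\Biggr)
\le(4m)^me^{1+m/2}.
\]
In both cases $|g_N(a)|\le(20m)^m\le(40e)^{k+1}k!$. By Cauchy's inequality on
the circle $|a+k|=1$, every Taylor coefficient of $g_N$ at $-k$ has this
bound. We can therefore take $R_2=40e\sum_{p=0}^n\|v\|^p$.
\end{proof}

\begin{proposition}\label{prop:p}
For $u\ge0$ we have $0\le p_N(u)\le2e^{-u/2}$. As $N\to\infty$, the value
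$p_N(u)$ tends to $1$ if $u<1$ and to $0$ if $u>1$.
\end{proposition}
\begin{proof}
The number $p_N(u)$ is the probability that a Poisson variable with mean and
variance $Nu$ is at most $N$. By Chebyshev's inequality, it differs from the
stated limit by at most $u/(N(1-u)^2)$. Since $(Nu)^j\le2^N(Nu/2)^j$ for
$j\le N$, we have $p_N(u)\le(2e^{-u/2})^N$. As $p_N(u)\le1$, it follows that
$p_N(u)\le p_N(u)^{1/N}\le2e^{-u/2}$.
\end{proof}

\begin{remark}
The use of $E_N$ to invert a Laplace transform is classical. It is the
inversion formula of Post \cite{Post} and Widder \cite{Widder} in its form
for distribution functions, and the proof by the Poisson law is in Feller
\cite[XIII.4]{Feller}. The link with the infinite product for $1/\Gamma$
belongs to the theory of Hirschman and Widder \cite{HW}. What we add is that
the formula can be applied to \eqref{eq:Fano_t} term by term, because the
factorial in Proposition \ref{prop:g} cancels the one in Lemma
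\ref{lem:growth}. Integral transforms of Laplace and Hankel type have been
used for related problems in \cite{IMM,Milanov-Xia,Cotti,Maennel-Vanhove}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $E_N$ to \eqref{eq:Fano_t} and put $t=N/s$. On the left we may
differentiate under the integral sign, since $W>0$ and the integral converges
for all $t>0$. On the right we may differentiate termwise, since
$\sum_dA_dt^{-a_d}$ is $t^{-c_1}$ times an entire power series. By
\eqref{eq:action},
\[
\int_Xp_N(W/s)\,\omega=\sum_d\int_FA_d\,s^{a_d}g_N(a_d).
\]
Fix $s>R_1R_2$, where $R_2$ is taken for $v=c_1$, and let $N\to\infty$. The
integrand on the left is dominated by $2e^{-W/(2s)}$, and the level set
$\{W=s\}$ has measure zero. On the right we have
\[
\sum_d\sup_N\|A_d\,s^{a_d}g_N(a_d)\|
\le R_1R_2\|s^{c_1}\|\sum_{k\ge0}(R_1R_2/s)^k<\infty.
\]
Dominated convergence and Propositions \ref{prop:g} and \ref{prop:p} give
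\begin{equation}\label{eq:volume}
\int_{B_s}\omega=\sum_d\int_FA_d\,\frac{s^{a_d}}{\Gamma(1+a_d)}.
\end{equation}

It remains to write \eqref{eq:volume} in the notation of the theorem. We have
$\hGamma_{K_F}=\hGamma_F\Gamma(1-c_1)$ and
$\hGamma_Y=\hGamma_F/\Gamma(1+c_1)$. For $\alpha\in H^*(F)$, the Koszul
resolution of $\cO_F$ and Poincar\'e duality give
\[
\int_{K_F}\alpha\Ch(\cO_F)=\int_F\alpha\,\frac{e^{2\pi\iu c_1}-1}{c_1},
\qquad
\int_Y\alpha=\int_F\alpha\,c_1.
\]
For $v\in H^2(F)$ and $k\ge0$, the formulas
$1/\Gamma(1+v-k)=\prod_{j=0}^{k-1}(v-j)/\Gamma(1+v)$ and
$\Gamma(1+v)\Gamma(1-v)=\pi v/\sin\pi v$ yield
\begin{align}
\label{eq:id_local}
(-s)^{v-k}\prod_{j=0}^{k-1}(j-v)\cdot\Gamma(1-v)\,\frac{e^{2\pi\iu v}-1}{v}
&=2\pi\iu\,\frac{s^{v-k}}{\Gamma(1+v-k)},\\
\label{eq:id_hyp}
s^{v-k}\prod_{j=1}^{k}(v-j)\cdot\frac{v}{\Gamma(1+v)}
&=s\frac{\partial}{\partial s}\,\frac{s^{v-k}}{\Gamma(1+v-k)}.
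\end{align}
Take $v=c_1$ and $k=c_1\cdot d$, multiply by $A_d$, integrate over $F$ and
sum over $d$. The left-hand sides become the right-hand sides of
\eqref{eq:local} and \eqref{eq:hyp}. Thus \eqref{eq:local} is
\eqref{eq:volume} multiplied by $2\pi\iu$.

To get \eqref{eq:hyp}, apply $s\partial_s$ to \eqref{eq:volume}. The series
is $s^{c_1}$ times a convergent power series in $1/s$, so it may be
differentiated termwise. For $s>\min W$ we have
$\partial_s\int_{B_s}\omega=\int_{C_s}\omega/dW$, because $W$ is proper and
its minimum is its only critical value on $X$.
\end{proof}

\section{Extension to sums of line bundles and complete intersections}
Let $c_1=v_0+v_1+\dots+v_l$ with all $v_i\in H^2(F,\Z)$ nef, and let
$\cV=\cV_1\oplus\dots\oplus\cV_l$ be a sum of line bundles with
$c_1(\cV_i)=v_i$. The total space $\cV^\vee$ now takes the place of $K_F$,
and $Y$ denotes the zero locus of a transverse section of $\cV$. Products
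over $i$ run from $1$ to $l$.

\begin{para}
Let $W^{(0)},\dots,W^{(l)}$ be Laurent polynomials with non-negative real
coefficients and admissible sum. Write
$\Phi=(W^{(1)},\dots,W^{(l)})\colon X\to\R^l$. For $s\in(\R_{>0})^l$, put
\[
B_s=\{x\in X:W^{(i)}(x)\le s_i\text{ for }1\le i\le l\},\qquad
C_s=\Phi^{-1}(s).
\]
The positive measure $\omega/d\Phi=\omega/(dW^{(1)}\cdots dW^{(l)})$ on $C_s$
is defined when $s$ is a regular value of $\Phi$, and so for generic $s$. We
abbreviate $v\log(\pm s)=\sum_{i=1}^lv_i\log(\pm s_i)$. The $I$-functions are
\begin{align*}
I_{\cV^\vee}(\tau,z)&=e^{\tau/z}\sum_de^{\tau\cdot d}J_d(z)
\prod_i\prod_{j=0}^{v_i\cdot d-1}(-v_i-jz),\\
I_Y(\tau,z)&=e^{\tau/z}\sum_de^{\tau\cdot d}J_d(z)
\prod_i\prod_{j=1}^{v_i\cdot d}(v_i+jz).
\end{align*}
\end{para}

\begin{theorem}[Iritani \cite{Iritani:main}]\label{thm:general}
Let $\tau_0\in H^2(F)$. Suppose that, for every $r\in(\R_{>0})^l$, the
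Laurent polynomial $W^{(0)}+\sum_{i=1}^lr_iW^{(i)}$ satisfies \eqref{eq:Fano}
at $\tau_0+v\log r$. Then there is $R>0$ such that, for all $z>0$ and
$s\in(R,\infty)^l$,
\begin{equation}\label{eq:local_gen}
(2\pi\iu)^l\int_{B_s}e^{-W^{(0)}/z}\omega
=\int_{\cV^\vee}\bigl(z^{v_0}z^{\deg/2}
I_{\cV^\vee}(\tau_0-v\log(-s),-z)\bigr)\,\hGamma_{\cV^\vee}\Ch(\cO_F).
\end{equation}
If moreover $s$ is a regular value of $\Phi$, then
\begin{equation}\label{eq:hyp_gen}
s_1\cdots s_l\int_{C_s}e^{-W^{(0)}/z}\frac{\omega}{d\Phi}
=\int_Y\bigl(z^{v_0}z^{\deg/2}I_Y(\tau_0-v\log s,-z)\bigr)\,\hGamma_Y.
\end{equation}
\end{theorem}

\begin{proof}
Put $\omega_z=e^{-W^{(0)}/z}\omega$, $A_d=A_d(\tau_0)$ and
$a_{i,d}=v_i-v_i\cdot d$ for $0\le i\le l$. With $t_i=r_i/z$, the hypothesis
reads
\[
\int_X\prod_ie^{-t_iW^{(i)}}\,\omega_z
=\sum_d\int_FA_d\,z^{a_{0,d}}\prod_it_i^{-a_{i,d}}.
\]
Apply $E_N$ in each variable $t_i$, which is permitted for the same reasons
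as before, and put $t_i=N/s_i$. We get
\[
\int_X\prod_ip_N(W^{(i)}/s_i)\,\omega_z
=\sum_d\int_FA_d\,z^{a_{0,d}}\prod_is_i^{a_{i,d}}g_N(a_{i,d}).
\]
Choose $R_2\ge1+\max_i\|v_i\|$ so that Proposition \ref{prop:g} holds for
every $v_i$. Let $R$ exceed $R_1R_2$ and all the values $W^{(i)}(1,\dots,1)$.
For $s_i>R$, the analytic function $W^{(i)}-s_i$ is not identically zero, so
its zero set has measure zero. The integrand on the left is dominated by
$\prod_i2e^{-W^{(i)}/(2s_i)}$, which is integrable against $\omega_z$. On the
right, group the terms by the numbers $k_i=v_i\cdot d\ge0$. Since
$(k_0+\dots+k_l)!\ge k_0!\cdots k_l!$, the suprema over $N$ of the absolute
values of the terms in one group add up to at most
\[
\text{const}\cdot\frac{(R_1/z)^{k_0}}{k_0!}\prod_i(R_1R_2/s_i)^{k_i},
\]
with a constant independent of $k_0,\dots,k_l$. This is summable, and the
same majorant shows that the $I$-functions in the theorem converge. Letting
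$N\to\infty$, we obtain
\begin{equation}\label{eq:volume_gen}
V_z(s):=\int_{B_s}\omega_z
=\sum_d\int_FA_d\,z^{a_{0,d}}\prod_i\frac{s_i^{a_{i,d}}}{\Gamma(1+a_{i,d})}.
\end{equation}
The series is $\prod_is_i^{v_i}$ times a convergent power series in the
$1/s_i$. So $\rho_z=\partial_{s_1}\cdots\partial_{s_l}V_z$ is continuous on
$(R,\infty)^l$ and can be computed termwise.

Each line bundle $\cV_i$ contributes its own factor to the $I$-functions, the
Gamma classes, $\Ch(\cO_F)$ and the class of $Y$. Use \eqref{eq:homog}, and
then \eqref{eq:id_local} or \eqref{eq:id_hyp} once for each $i$. This shows
that the right-hand side of \eqref{eq:local_gen} is $(2\pi\iu)^lV_z(s)$, and
that of \eqref{eq:hyp_gen} is $s_1\cdots s_l\,\rho_z(s)$. In particular
\eqref{eq:local_gen} holds.

It remains to check that $\rho_z(s)=\int_{C_s}\omega_z/d\Phi$ at a regular
value $s$. Since $V_z$ is the distribution function of the measure
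$\Phi_*\omega_z$, that measure has density $\rho_z$ on $(R,\infty)^l$. As
$C_s$ need not be compact, we use a cut-off. For $M>0$, let
$\chi_M=\min(1,\max(0,2-W^{(0)}/M))$. The map $\Phi$ is proper on the support
of $\chi_M$ and is a submersion along $C_s$. Hence $\Phi_*(\chi_M\omega_z)$
has a continuous density near $s$, given by integration along the fibres.
Pushing forward the inequality
$0\le(1-\chi_M)\omega_z\le e^{-M/(2z)}\omega_{2z}$ and comparing the
continuous densities at $s$, we find
\[
0\le\rho_z(s)-\int_{C_s}\chi_M\frac{\omega_z}{d\Phi}
\le e^{-M/(2z)}\rho_{2z}(s).
\]
Monotone convergence as $M\to\infty$ completes the proof.
\end{proof}

\end{document}
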